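# Focusing in curvature chemotaxis: finite-time blow-up of the ant trail model without spatial diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The curvature chemotaxis model of Bertucci, Rakotomalala and Tomašević describes ants that move at constant speed and steer with the gradient and the Hessian of a pheromone field. Its solutions are global when the positions diffuse. Whether this remains true in the hypoelliptic case, where only the orientations diffuse, was left open. We show that it does not. For all positive values of the other parameters, the fully parabolic system on the plane has smooth solutions of any prescribed mass that blow up in finite time. The singularity is caused by the self-focusing of a converging beam of ants. For the solutions of small mass that we construct, the spatial density is unbounded in $L^p$ for every $p>2$, but stays below a multiple of $1/|x|$, so that no mass concentrates.

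**Contents.** 1. Introduction. 2. Derivation of the radial model. 3. Main results. 4. Linear Fokker–Planck equation. 5. Proof of the main results. Perspectives. Appendix.

## 1 Introduction

A population attracted by its own chemical signal may collapse in finite time. In the planar Keller–Segel model [1], collapse requires a sufficiently large mass. Bournaveas and Calvez [2] found a similar phenomenon in a radial run-and-tumble model, where a virial identity gives blow-up for large mass.

Ants form trails rather than clusters. To describe this, Bertucci, Rakotomalala and Tomašević [3] introduced the following system for the density $\rho(t,x,\theta)$ of ants with position $x\in\mathbb R^2$ and orientation $\theta\in\mathbb T=\mathbb R/2\pi\mathbb Z$, and the pheromone concentration $c(t,x)$:

$$
\begin{aligned}
\partial_t\rho&=-\lambda v\cdot\nabla_x\rho-\chi\,\partial_\theta(B\rho)+\sigma_\theta\partial_\theta^2\rho+\sigma_x\Delta_x\rho,\\
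\partial_tc&=\sigma_c\Delta c-\gamma c+\mu m,\qquad m=\int\rho\,d\theta,\\
B&=v^\perp\cdot\nabla c+\tau\,v^\perp\cdot\nabla^2c\,v .
\end{aligned}\tag{1.1}
$$

Here $v=(\cos\theta,\sin\theta)$ and $v^\perp=\partial_\theta v$. The Hessian term, weighted by the anticipation rate $\tau$, lets an ant follow a ridge of $c$.

For $\sigma_x>0$, solutions are global whatever the strength of the interaction [3, Theorem 3.5]. The proof rests on an averaging lemma, which bounds $m$ in $L^p$, $p>4$, independently of $B$. Rakotomalala and de Wit then constructed a global attractor [4] and stationary spots and lanes [5]. A closely related look-ahead model was studied by Bruna, Burger and de Wit [6], and its discretization in [7]. All these results use spatial diffusion.

When $\sigma_x=0$, the ants really move at constant speed and only their heading is random. The linear part of (1.1) is then hypoelliptic. The authors of [3] suggest that some regularity might still be preserved, and they leave existence and uniqueness in this case as an open problem. The difficulty is that $\nabla^2c$ is no smoother than $m$. For other active particle models with a coupling of this order and no spatial diffusion, the stability of homogeneous states has been studied in [8, 9]. We know of no earlier result deciding the large-data question for (1.1).

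In this paper we show that **smooth solutions of (1.1) with $\sigma_x=0$ can blow up in finite time**. This holds for all positive $\lambda,\chi,\tau,\mu,\sigma_\theta,\sigma_c$, all $\gamma\ge0$, and every total mass. In particular there is no critical mass, and the conclusion of the averaging lemma fails. The mechanism is governed instead by a flux: a converging radial beam focuses itself once it carries more than $\pi\sigma_c\lambda^2/(\mu\chi\tau)$ ants per unit time.

The proof does not use a virial identity. We follow the solution through an unbounded number of spatial scales and show that, as long as it is smooth, it is nearly stationary at each small scale. Several tools are borrowed. Trading a derivative of the field for derivatives along particle paths and light rays goes back to Glassey and Strauss [10]. Pointwise bounds come from Bernstein's maximum principle method, with multipliers of Morawetz type [11]. One estimate is obtained by rescaling and a Liouville theorem, in the manner of Simon [12].

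**Plan of the paper.** Section 2 derives the radial equations and explains the mechanism. Section 3 states the results and the a priori bounds behind them. Section 4 estimates the Fokker–Planck equation under these bounds. Section 5 closes the bounds and proves the results. The Appendix contains the local theory and the estimates on the chemical field.

## 2 Derivation of the radial model

From now on $\sigma_x=0$.

### 2.1 Normalized system

Let $R>0$ be small. Measure lengths in units of $R$ and times in units of $R/\lambda$. Multiply $c$ by $\chi\tau/(\lambda R)$ and $\rho$ by $\mu\chi\tau R/(\sigma_c\lambda)$. The system becomes

$$
\begin{aligned}
&\partial_t\rho+v\cdot\nabla\rho+\partial_\theta(B\rho)=\varepsilon\partial_\theta^2\rho,\qquad B=v^\perp\cdot\nabla^2c\,v+\varepsilon_3v^\perp\cdot\nabla c,\\
&\varepsilon_1\partial_tc=\Delta c-\varepsilon_2c+m,
\end{aligned}\tag{2.1}
$$

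with $\varepsilon=\sigma_\theta R/\lambda$, $\varepsilon_1=\lambda R/\sigma_c$, $\varepsilon_2=\gamma R^2/\sigma_c$ and $\varepsilon_3=R/\tau$. Thus $\varepsilon_1$ and $\varepsilon_3$ are comparable to $\varepsilon$, and $\varepsilon_2=O(\varepsilon^2)$.

### 2.2 Radial solutions

A solution is *radial* if it is invariant under simultaneous rotations of $x$ and $v$. Put

$$
r=|x|,\qquad \varphi=\theta-\arg x\in[-\pi,\pi],\qquad u=\cos\varphi,\qquad s=\sin\varphi,\qquad f=r\rho .
$$

Ants with $u=-1$ head for the origin, and ants with $u=1$ move away from it. Subscripts $t,r,\varphi$ denote derivatives. Integrals without a differential are taken in $\varphi$. The first equation of (2.1) reads

$$
\mathcal Lf=0,\qquad \mathcal L=\mathcal D+b_\varphi,\qquad \mathcal D=X-\varepsilon\partial_\varphi^2,\qquad X=\partial_t+u\partial_r+b\partial_\varphi, \tag{2.2}
$$

where

$$
b=-\frac{sV}{r},\qquad V=1+\kappa+Ku,\qquad K=rc_{rr}-c_r,\qquad \kappa=\varepsilon_3rc_r .
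$$

We will often use

$$
Xu=\frac{s^2V}{r},\qquad X\log|s|=-\frac{uV}r,\qquad rb_\varphi=-u(1+\kappa)-K(u^2-s^2). \tag{2.3}
$$

Define

$$
n=\int f=rm,\qquad J=\int uf,\qquad P=n-J,\qquad q=\Delta c+m,\qquad E=-c_r .
$$

Then

$$
E=\frac1r\int_0^r(n-r'q)\,dr',\qquad K=2E-n+rq,\qquad \kappa=-\varepsilon_3rE. \tag{2.4}
$$

For any smooth $\zeta(r,\varphi)$,

$$
\partial_t\int\zeta f+\partial_r\int u\zeta f=\int(X\zeta+\varepsilon\zeta_{\varphi\varphi})f. \tag{2.5}
$$

Let $L=\partial_t+\partial_r$ and $\underline L=\partial_t-\partial_r$ be the derivatives along outgoing and incoming rays. Taking $\zeta=1$ gives

$$
LJ=-P_t,\qquad Ln=P_r. \tag{2.6}
$$

### 2.3 The focusing mechanism

This subsection is only a guide to the proof. For an incoming ant, the small angle $\psi=\pi-\varphi$ satisfies $\dot\psi\approx(1-K)\psi/r$. Suppose that a thin beam with flux $k$ travels to a small core and comes out again. Outside the core, $n\approx2k$, hence $K\approx2k$ by (2.4). If $k<1/2$, the angle grows and the ants miss the origin. If $k>1/2$, the angle decreases and they cannot miss it. In the original units, $k=1/2$ is the flux given in the Introduction.

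The obstacle is the term $-n$ in $K$: any local excess of density defocuses the ants that travel with it. We must therefore exclude bunching at every scale. We choose a beam whose angles are spread almost uniformly in $\log|\psi|$ over a long interval. Only a small fraction of it then turns around at any given scale. This handles the whole solution except the outgoing ants with $|\varphi|\lesssim\sqrt{\varepsilon r}$. These carry a flux of order one and need a separate argument.

## 3 Main results

### 3.1 Notation and preliminaries

Write $H^\infty=\bigcap_jH^j$. The following proposition is proved in the Appendix.

**Proposition 3.1 (Local theory).** *For $\rho_0\in H^\infty(\mathbb R^2\times\mathbb T)$ with $\rho_0\ge0$, and $c_0\in H^\infty(\mathbb R^2)$, system (1.1) with $\sigma_x=0$ has a unique maximal solution in $C^\infty([0,T^*);H^\infty\times H^\infty)$. It preserves positivity, mass and radial symmetry, and the spatial support of $\rho$ spreads at speed at most $\lambda$. If $T^*<\infty$, then $\|\nabla c\|_\infty+\|\nabla^2c\|_\infty$ is unbounded on $[0,T^*)$.*

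We now define the data, in the normalized variables. Fix $0<\delta\le\delta_0$, where $\delta_0\le1/50$ is an absolute constant chosen in the proof of Proposition 4.4. Fix $k\in C_c^\infty((1,4))$ with

$$
0\le k\le k(3)=\tfrac12+\tfrac\delta4 .
$$

Fix smooth cutoffs of the variable $u$, with values in $[0,1]$:

- $\zeta_I$ is nonincreasing, equals $1$ for $u\le-7/8$ and vanishes for $u\ge-3/4$;
- $\zeta_-$ equals $1$ for $u\le-1/2$ and vanishes for $u\ge0$, and $\zeta_+(u)=\zeta_-(-u)$;
- $\zeta_0$ equals $1$ for $|u|\le1/4$ and vanishes for $|u|\ge1/2$.

Set $\nu=\varepsilon^{1/20}$ and

$$
f_0=k(r)\,\frac{\eta\,\zeta_I(u)}{\sqrt{s^2+\nu^2}},\qquad c_0=(\varepsilon^2-\Delta)^{-1}m_0, \tag{3.1}
$$

where $\eta$ is chosen so that $\int f_0=k(r)$. Then $\eta^{-1}=2\log(1/\nu)+O(1)$, so $\eta\to0$ as $\varepsilon\to0$. For $t\le3$, $f$ is supported in $r\le7$.

The letter $C_0$ denotes constants that depend only on the model parameters and the choices just made. A large constant $A$ will be fixed in Section 5.1. The constants $C$, $\mathsf c>0$, and those implicit in $\lesssim$ and $O(\cdot)$, may also depend on $A$, but never on $\varepsilon$ or on time. The symbol $o(1)$ denotes a quantity that tends to zero uniformly as $\varepsilon\to0$ with $A$ fixed. We always take $\varepsilon$ small enough.

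Since $q(0)=\varepsilon^2c_0$ and $\|c_0\|_{C^2}\le C_0\log(1/\varepsilon)$, equations (2.2) and (2.4) give

$$
|K(0,r)|\le\min(2,C_0r),\qquad |f_t(0)|\le\frac{C_0\eta}{\sqrt{s^2+\nu^2}}\,\mathbf 1_{\operatorname{supp}f_0}. \tag{3.2}
$$

Outside $\operatorname{supp}f_0$, all time derivatives of $f$ vanish at $t=0$. There we extend $f$ by zero to negative times. Finally, put

$$
I=\{u\le-\tfrac12\},\qquad \varpi=|\varphi|+\sqrt{\varepsilon r},\qquad \Delta_hg(t)=g(t)-g((t-h)_+).
$$

### 3.2 Main results

The next two statements are in the original variables.

**Theorem 3.2.** *Let $\lambda,\chi,\tau,\mu,\sigma_\theta,\sigma_c>0$, $\gamma\ge0$ and $\sigma_x=0$. For every sufficiently small $R>0$ there are nonnegative radial data $\rho_0\in C_c^\infty$ and $c_0\in\mathcal S(\mathbb R^2)$, with $\rho_0$ supported in $R\le|x|\le4R$ and of mass $O(R)$, for which the solution of (1.1) has the following properties.*

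1. *It blows up at a time $T^*\le3R/\lambda$.*
2. *For every $p\in(2,\infty]$, $\ \limsup_{t\uparrow T^*}\|m(t)\|_{L^p}=\infty$.*
3. *For all $t<T^*$,*
$$m(t,x)\le\frac{2\sigma_c\lambda}{\mu\chi\tau\,|x|},$$
*and $\rho$ stays bounded outside every neighbourhood of $x=0$.*

By the third property, $m$ stays bounded in $L^p$ for $p<2$. So the range of exponents in the second property is optimal, except possibly for the endpoint. With any $\sigma_x>0$, the same data give a global solution [3].

**Corollary 3.3.** *For the same parameters and any $\mathcal M,T>0$, there are smooth nonnegative data, with $\rho_0$ compactly supported and of mass $\mathcal M$, such that $T^*<T$.*

Both results rest on the following bounds for the normalized solution with data (3.1).

**Proposition 3.4 (A priori bounds).** *There is $A$ such that, for all small $\varepsilon$, the following hold whenever $t<T^*$, $t\le3$ and $0<r\le11$:*

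$$
n\le2,\qquad |K|\le3,\qquad |\kappa|\le\varepsilon^{1/2},\qquad -\delta-Ar^{4/5}\le K\le1+\delta+Ar^{4/5}; \tag{H1}
$$

$$
r|P_r|\le A; \tag{H2}
$$

$$
\int_I|f_t|\le Ar^{-1/5},\qquad |f_t|\le r^{-1/5}\varpi^{-9/5}\ \text{ outside }I; \tag{H3}
$$

$$
|\Delta_hK|+|\Delta_h\kappa|\le Ar^{4/5}(h/r)^{3/5}\quad\text{for }0\le h\le\min(1,4r). \tag{H4}
$$

## 4 Linear Fokker–Planck equation

In this section we assume (H1)–(H4) on an interval $[0,T]$ with $T<T^*$ and $T\le3$.

### 4.1 Structure of the drift

The density is not uniformly Lipschitz in time. However, its rough part is almost constant along outgoing rays. Write $\Sigma_\ell=\{\ell/2\le r(1-u)\le\ell\}$.

**Lemma 4.1.** *Let $M\ge1$. Suppose that*

$$
\int_I|f_t|\le Mr^{-1/5},\qquad |f_t|\le Mr^{-1/5}\varpi^{-9/5}\ \text{ outside }I, \tag{4.1}
$$

*and that, for $\varepsilon r^2\le\ell\le\min(1,4r)$ and $0\le h\le\ell$,*

$$
(|\Delta_hK|+|\Delta_h\kappa|)\int_{\Sigma_\ell}(1+u)f\le Mr^{4/5}(\ell/r)^{3/5}. \tag{4.2}
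$$

*Then, for $0\le h\le\min(1,4r)$,*

$$
|J|\le C_0Mr^{4/5},\qquad |\Delta_hn|+|\Delta_hJ|\le C_0Mr^{4/5}(h/r)^{3/5}. \tag{4.3}
$$

*Moreover, for each $\ell\in(0,1]$ there is a smooth function $N_\ell^\sharp(t,r)$, vanishing for $t\le0$, such that for $\varepsilon r^2\le\ell\le4r$,*

$$
|N_\ell^\sharp|+r|LN_\ell^\sharp|+\ell|\partial_t(n-N_\ell^\sharp)|+\ell|\partial_t(J-N_\ell^\sharp)|\le C_0Mr^{4/5}(\ell/r)^{3/5}. \tag{4.4}
$$

By (H1), (H3) and (H4), the lemma applies with $M=4A$. We will use it again with a better constant.

*Proof.* From (4.1), for every $l>0$,

$$
\int_{1-u\le l}(1-u)|f_t|+l\int_{1-u\ge l/2}|f_t|\le C_0Mr^{-1/5}l^{3/5},\qquad \int|f_t|\le C_0Mr^{-1/5}(\varepsilon r)^{-2/5}. \tag{4.5}
$$

In particular $|P_t|\le C_0Mr^{-1/5}$. Integrate $LJ=-P_t$ along an outgoing ray. The ray starts either at $r=0$, where $J=0$, or at $t=0$, where $|J|\le\mathbf 1_{r\ge1}$. This bounds $J$.

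Let $\zeta=\bar\zeta(r(1-u)/\ell)$, where $\bar\zeta$ is a fixed cutoff equal to $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. Put $N=\int u\zeta f$. As $\ell\le1$, the supports of $\zeta$ and $f_0$ are disjoint, so $N=0$ for $t\le0$. By (2.5),

$$
LN=-\int(1-u)\zeta f_t+\int(X\zeta+\varepsilon\zeta_{\varphi\varphi})f .
$$

The first integral is bounded by (4.5). The second is carried by $\Sigma_\ell$ and vanishes if $\ell>4r$. When $\varepsilon r^2\le\ell$, its coefficient is at most $C_0/r$, and depends on time only through a bounded multiple of $(1+u)(\kappa+Ku)/r$. Thus (4.2) and (4.5) give

$$
|L\Delta_hN|\le C_0Mr^{-1/5}(\ell/r)^{3/5}\qquad(0\le h\le\ell,\ \varepsilon r^2\le\ell).
$$

The right side is a multiple of $r^{-4/5}$, which is integrable at $0$. Integration along outgoing rays yields

$$
|\Delta_hN|\le C_0Mr^{4/5}(\ell/r)^{3/5}.
$$

Define $N_\ell^\sharp=\ell^{-1}\int_0^\ell\Delta_hN\,dh$. The first two terms of (4.4) are now bounded. For the others, note that $\partial_t(N-N_\ell^\sharp)=\Delta_\ell N/\ell$, and that $\partial_t(n-N)$ and $\partial_t(J-N)$ are bounded by $C_0\int\min(1,r(1-u)/\ell)|f_t|$. Apply (4.5).

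Finally, the increments in (4.3) follow from (4.4) with $\ell=h$ if $h\ge\varepsilon r^2$, and from the second bound in (4.5) otherwise. ∎

The parabolic character of the equation for $c$ only produces small corrections. The next lemma is proved in the Appendix.

**Lemma 4.2.** *Under the hypotheses of Lemma 4.1 with $M\le4A$, the function $K_1=K+n$ satisfies*

$$
|\partial_tK_1|\le(C_0M+o(1))r^{-1/5},\qquad r|\partial_rK_1|\lesssim1 .
$$

*Moreover $|q|+|\kappa_r|\lesssim\varepsilon$, $|\kappa|\lesssim\varepsilon r$ and $|\kappa_t|\lesssim\varepsilon r^{4/5}$.*

Together with (2.6), (H2) and (4.5), this gives

$$
r|LK|+r|L\kappa|\lesssim1,\qquad |K_t|\lesssim r^{-1/5}(\varepsilon r)^{-2/5}. \tag{4.6}
$$

We now write $K_t/r$ as a derivative along the flow, up to a controlled error. Let $(e_j)_{j\ge0}$ be a smooth dyadic partition of unity on $(0,\infty)$, with $e_0$ supported in $[1,\infty)$ and $e_j$ in $[2^{-j},2^{2-j}]$ for $j\ge1$. Set

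$$
\Phi=-\sum_j\frac{e_j(r(1-u))}{r(1-u)}\,N^\sharp_{2^{-j}},\qquad w=r^{-1/5}(1-u)^{-2/5}.
$$

On functions of $(t,r)$ we have $X=(1-u)\partial_t+uL$. Also $X\log(r(1-u))=O(1/r)$. Hence (4.4) and Lemma 4.2 imply, for $|\varphi|\ge10\sqrt{\varepsilon r}$,

$$
X\Phi=\frac{K_t}r+O\Big(\frac wr\Big),\qquad |\partial_\varphi^i\Phi|\lesssim w(1-u)^{-i/2}\quad(i\le2). \tag{4.7}
$$

### 4.2 Pointwise bounds

**Lemma 4.3.** *For each fixed $D$, there is $C_D$ such that*

$$
|f|+\sqrt{\varepsilon r}\,|f_\varphi|\le C_D(\varepsilon r)^{-1/2}\qquad\text{for }|\varphi|\le D\sqrt{\varepsilon r}.
$$

*Proof.* Write the equation as $uLf+\partial_\varphi(bf)-\varepsilon f_{\varphi\varphi}=-(1-u)f_t$. On the outgoing ray through $(t_0,r_0)$, set $r=r_0\xi$, $\varphi=\sqrt{\varepsilon r_0}\,y$ and $F=\sqrt{\varepsilon r_0}\,f$. On $1/2\le\xi\le1$, $|y|\le2D$, the function $F$ solves a uniformly parabolic equation in $(\xi,y)$. Its leading coefficient is smooth, and its other coefficients and its right side are bounded, by (H1) and (H3). Also $\int F\,dy\le2$. Local boundedness and the interior $W^{2,1}_p$ estimates [13, Chapters VI–VII] bound $F$, $F_y$ and a Hölder norm of $F$. ∎

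All comparison arguments below take place in $0<r\le8$. The function $f$ vanishes near $r=8$. Since $\rho$ is smooth on $[0,T]$, the quantities we estimate are negligible compared with their barriers as $r\to0$. Only $t=0$ and the boundaries in $\varphi$ need to be checked.

Define

$$
\psi_*=\nu r^{1/20},\qquad \omega=(s^2+\zeta_-\psi_*^2)^{1/2},\qquad \Gamma=\frac1\omega\Big(\eta+\zeta_+\frac{(\varepsilon r)^3}{s^6}\Big),
$$

$$
U=\partial_\varphi(\omega f),\qquad Y=\partial_\varphi(suf),\qquad Z=f_t-\Phi Y,\qquad \mathcal R=\varepsilon\Big(|f_{\varphi\varphi}|+\frac{|f_\varphi|}\omega+\frac{|f|}{\omega^2}\Big).
$$

**Proposition 4.4.** *There is $D$, depending on $A$, such that on $\mathcal C=\{|\varphi|\ge D\sqrt{\varepsilon r}\}$,*

$$
|f|+\omega|f_\varphi|\lesssim\Gamma,\qquad |f_t|\lesssim w\Gamma,\qquad \zeta_0\,r|Lf|\lesssim\eta. \tag{4.8}
$$

*Moreover, there are functions $0\le\mathcal Q\lesssim1$ and $\Theta\ge0$ such that, on $I$,*

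$$
\mathcal D\mathcal Q\le-\mathsf c\,\varepsilon\Theta^2,\qquad |\mathcal Q_\varphi|\lesssim1+\Theta,\qquad \mathcal R\lesssim\varepsilon\eta\psi_*^{-3}(1+\Theta). \tag{4.9}
$$

*Proof.* **Step 1: differentiated equations.** For any smooth weight $a$, direct differentiation gives

$$
\mathcal L\partial_\varphi(af)=\partial_\varphi\big((Xa-ab_\varphi)f\big)+s\,\partial_r(af)-\varepsilon\partial_\varphi(2a_\varphi f_\varphi+a_{\varphi\varphi}f). \tag{4.10}
$$

The equation itself can be written

$$
uf_r=-f_t+\frac Vr\,sf_\varphi-b_\varphi f+\varepsilon f_{\varphi\varphi}. \tag{4.11}
$$

For $a=su$ we have $Xa-ab_\varphi=(1+\kappa)s^3/r$. Therefore

$$
\mathcal LY=-s^2f_t+\frac{s^2}r\big[KY+(1+\kappa)(2sf_\varphi+4uf)\big]+O(\mathcal R). \tag{4.12}
$$

Next, $\mathcal Lf_t=(K_tY+\kappa_t\partial_\varphi(sf))/r$. By (4.7), the term $K_tY/r$ cancels in the equation for $Z$:

$$
\mathcal LZ=O\Big(\frac wr\Big)\big(|Y|+s^2|f|+|s^3f_\varphi|\big)+O(w)\big(s^2|f_t|+\mathcal R\big). \tag{4.13}
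$$

Finally, $\mathcal L(Lf)=-\partial_\varphi(fLb)$, and $Lb$, $\partial_\varphi Lb$ are $O(r^{-2})$ by (4.6).

For $a=\omega$, put $\beta=b_\varphi-X\omega/\omega$ and $\vartheta=\psi_*^2/\omega^2$. From (2.3),

$$
r\beta=Ks^2+\vartheta|u|\big(V+\tfrac1{20}\big)\ \text{ on }I,\qquad r\beta=Ks^2\ \text{ for }u\ge0 .
$$

In between, $\beta$ and $\beta_\varphi$ are $O(1/r)$. On $I$ we have $r\omega|\beta_\varphi|+|s|\omega\lesssim s^2+\vartheta$.

Write $(X+b_\varphi)\Gamma=\beta_\Gamma\Gamma$. Then $\beta_\Gamma=\beta$ for $u\le0$, and $\beta_\Gamma=O(1/r)$ for $0\le u\le1/2$. For $u\ge1/2$ we have $\beta_\Gamma\ge\beta-Cr^{-1/5}$, because $rX\log((\varepsilon r)^3s^{-6})=u(3+6V)\ge-Cr^{4/5}$.

**Step 2: a quadratic inequality.** Let

$$
g_1=\frac f\Gamma,\qquad g_2=\frac U\Gamma,\qquad g_3=\frac{rLf}\Gamma,\qquad g_4=\frac Z{w\Gamma},
$$

$$
Q=C_1g_1^2+g_2^2+\zeta_0^2g_3^2+r^{4/5}g_4^2,
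$$

with $C_1\ge1$ to be chosen. Let $\Theta^2$ be the same expression with $\partial_\varphi g_i$ in place of $g_i$.

We have $|\partial_\varphi^i\Gamma|\lesssim\omega^{-i}\Gamma$ and $\mathcal R\lesssim\varepsilon\Gamma(\Theta/\omega+\sqrt Q/\omega^2)$. Consequently, all terms produced by the diffusion in $\mathcal Dg_1$, $\mathcal Dg_2$, $\zeta_0\mathcal Dg_3$ and $r^{2/5}\mathcal Dg_4$ are

$$
O\big(\varepsilon\Theta/\omega+\varepsilon\sqrt Q/\omega^2\big).
$$

We omit them until the end of this step. Note also that $\omega^2|f_t|/\Gamma\lesssim r^{-3/5}\sqrt Q$.

*The components $g_1,g_2$.* In (4.10), express $f_r$ through (4.11) when $|u|\ge1/4$, and as $Lf-f_t$ otherwise. Consider first the zone $1+u\le2u_0$, where $u_0>0$ is a small absolute constant. There

$$
\mathcal Dg_1=-\beta g_1,\qquad 
\mathcal Dg_2=-\Big(2\beta+\frac{s^2V}{|u|r}\Big)g_2+O\Big(\frac{s^2+\vartheta}r\Big)g_1+O(r^{-3/5}\sqrt Q).
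$$

Since $K+V=1+\kappa+K(1+u)$ and $V\ge-\delta-Cr^{4/5}$, we have

$$
\beta+Xu\ge\mathsf c\,\frac{s^2+\vartheta}r-Cr^{-1/5},\qquad 2\beta+\frac{s^2V}{|u|r}+Xu=2(\beta+Xu)+O\Big(\frac{s^4}r\Big).
$$

The coefficients of $s^4$ here depend only on the bound $|K|\le3$, so $u_0$ can indeed be taken absolute. After adding $Xu$, both components are thus damped at a rate at least $\mathsf c(s^2+\vartheta)/r-Cr^{-1/5}$. Choose $C_1$ so that this damping absorbs the coupling from $g_1$ to $g_2$.

In the zone $1+u\ge2u_0$, the same formulas give $g_i\mathcal Dg_i\le C(s^2/r+r^{-3/5})Q$ for $i=1,2$.

*The component $g_3$.* On $|u|\le1/2$ we have $\mathcal Dg_3=O(1/r)(|g_1|+|g_2|+|g_3|)$. Derivatives of $\zeta_0^2$ produce terms bounded by $Cg_3^2/r$ on the support of $\zeta_0'$, after using a part of $\varepsilon\zeta_0^2(\partial_\varphi g_3)^2$. On that support, (4.11) gives $|g_3|\lesssim\sqrt Q+\varepsilon r\Theta$. These terms are therefore at most $CQ/r+C\varepsilon^2r\Theta^2$.

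*The component $g_4$.* By (4.13),

$$
\mathcal Dg_4=-(X\log w+\beta_\Gamma)g_4+O(1/r)(|g_1|+|g_2|)+O(r^{-1/5})g_4 .
$$

The quantity $rX\log w=-\frac u5+\frac25(1+u)V$ equals $1/5$ at $u=-1$, and is at least $3/5-\delta-Cr^{4/5}$ at $u=1$. Hence both $g_4$ and $r^{2/5}g_4$ are damped at a rate at least

$$
\frac1{10r}-\frac{Cs^2}r-Cr^{-1/5}.
$$

Near $u=-1$ the coefficient of $s^2$ is again absolute. We decrease $u_0$ so that this rate plus $Xu$ is at least $1/(20r)-Cr^{-1/5}$ for $1+u\le2u_0$. The source in the equation for $r^{2/5}g_4$ is $O(r^{-3/5}\sqrt Q)$.

Now use $\mathcal Dg^2=2g\mathcal Dg-2\varepsilon g_\varphi^2$, restore the diffusive terms, and apply Young's inequality. We obtain

$$
\mathcal DQ\le-\frac\varepsilon2\Theta^2+\Big(2Xu+\frac{Cs^2}r\mathbf 1_{1+u\ge2u_0}+Cr^{-3/5}+\frac{C\varepsilon}{\omega^2}\Big)Q, \tag{4.14}
$$

with $C$ independent of $D\ge10$.

**Step 3: a bounded multiplier.** Set $\delta_0=\min(1/50,u_0/2)$. Then $V\ge u_0/2-Cr^{4/5}$ for $1+u\ge u_0$. We use three functions.

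First, let $\Lambda_0(u)$ be smooth and nondecreasing, constant for $1+u\le u_0$, with large slope for $1+u\ge2u_0$. By (2.3), $\mathcal D\Lambda_0$ dominates the term $Cs^2r^{-1}\mathbf 1_{1+u\ge2u_0}$, up to an error $O(r^{-1/5})$.

Second, let $\Lambda_2=\zeta_+\varepsilon r/s^2$. For $u\ge1/2$ in $\mathcal C$,

$$
\mathcal D\Lambda_2\ge\frac\varepsilon{s^2}(1-CD^{-2})-Cr^{-1/5},\qquad \varepsilon(\partial_\varphi\Lambda_2)^2\lesssim D^{-4}\frac\varepsilon{s^2}.
$$

For $u\le1/2$, these two quantities are $O(\varepsilon)$, and $\varepsilon/\omega^2\lesssim\varepsilon\psi_*^{-2}\lesssim r^{-3/5}$.

Third, let $\Lambda_1=r^{2/5}\varsigma(u)$, where $\varsigma$ is smooth, odd and nondecreasing, $\varsigma'(0)>0$, and $\varsigma(u)=1$ for $u\ge1/4$. Since $V\ge1/5$ for $|u|\le1/4$,

$$
\mathcal D\Lambda_1=r^{-3/5}\big(\tfrac25u\varsigma+\varsigma's^2V\big)+O(\varepsilon)\ge\mathsf c\,r^{-3/5}.
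$$

Put $\Lambda=2u+\Lambda_0+C_2\Lambda_2+C_3\Lambda_1$ and $\mathcal Q=e^{-\Lambda}Q$. The function $\Lambda$ is bounded on $\mathcal C$, and

$$
e^\Lambda\mathcal D\mathcal Q\le\mathcal DQ-Q\,\mathcal D\Lambda+\frac\varepsilon4\Theta^2+C\varepsilon(1+\Lambda_\varphi^2)Q .
$$

Choose $C_2$, then $D$, then $C_3$ large. From (4.14) we get $\mathcal D\mathcal Q\le-\mathsf c\,\varepsilon\Theta^2$.

At $t=0$, the quantities $Q$ and $g_4$ are bounded by (3.1) and (3.2). On $|\varphi|=D\sqrt{\varepsilon r}$ they are bounded by Lemma 4.3 and (H3). The maximum principle gives $\mathcal Q\lesssim1$. This proves (4.9), and all of (4.8) except the bound on $f_t$.

**Step 4: the time derivative.** Now $g_1$ and $g_2$ are bounded. Apply the computation of Steps 2 and 3 to $g_4$, without the factor $r^{2/5}$, and keep its damping. Taking the constants in Step 3 large enough for this computation too, and using $\varepsilon/\omega^2\lesssim1/r$, we find

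$$
\mathcal D(e^{-\Lambda}g_4^2)\le\frac{C-\mathsf c\,g_4^2}r+C\varepsilon\Theta^2 .
$$

Adding a large multiple of $\mathcal Q$ removes the last term. At a maximum of the sum away from the parabolic boundary, $g_4^2\lesssim1$. Hence $g_4$ is bounded, and $|f_t|\le|Z|+|\Phi Y|\lesssim w\Gamma$. ∎

Combining this proposition with Lemma 4.3 and (H3), we obtain, outside $I$,

$$
|f|+\varpi|f_\varphi|+r^{1/5}\varpi^{4/5}|f_t|\lesssim\frac\eta\varpi+\frac{(\varepsilon r)^3}{\varpi^7}. \tag{4.15}
$$

On $I$ we have

$$
|f|+|sf_\varphi|+r^{1/5}|f_t|\lesssim\frac\eta{|s|+\psi_*}. \tag{4.16}
$$

In particular, $\int s^2f\lesssim\eta$.

### 4.3 The incoming beam

The integral of the right side of (4.16) is neither small nor bounded as $r\to0$. We improve the estimate with barriers that follow the two edges of the beam. Define $\psi_\pm(t,r)$, for $t+r\le11$, by

$$
r\underline L\log\psi_\pm=1-K-\psi_\pm^2,\qquad \psi_+(0,r)=1,\qquad \psi_-(0,r)=(1+r^2/\nu^2)^{-1/2}. \tag{4.17}
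$$

**Proposition 4.5.** *We have*

$$
\int_I|f_t|\le C_0+o(1)r^{-1/5},\qquad f\lesssim\eta\psi_+\ \text{ for }-\tfrac78\le u\le-\tfrac34 .
$$

*Proof.* **Step 1: the edges.** Along incoming rays, (4.17) and (H1) give $\psi_-\le\psi_+\le2$, and the ratio $\psi_+/\psi_-$ is nonincreasing. So $\psi_+/\psi_-\le12/\nu$. The equation for $\psi_\pm^{-2}$ is linear, and the upper bound on $K$ gives

$$
\psi_+\gtrsim r^\delta,\qquad \psi_-\gtrsim\nu r^\delta\gtrsim\psi_* .
$$

The function $d=\partial_t\log\psi_\pm$ satisfies $\underline Ld=-(K_t+2\psi_\pm^2d)/r$, with $d(0,r)=-K(0,r)/r=O(1)$. By (4.7) at $\varphi=\pi$,

$$
\underline L(d+\Phi)=-\frac{2\psi_\pm^2}r(d+\Phi)+O(r^{-6/5}).
$$

Hence $|\partial_t\log\psi_\pm|\lesssim r^{-1/5}$.

**Step 2: the barriers.** On $I$, let $\alpha=\cot(\varphi/2)$. Then $\alpha^2\le1/3$, $1+u=2\alpha^2/(1+\alpha^2)$ and $s^2/|u|\ge4\alpha^2$. Set

$$
p_-=\frac{\psi_-^2}{\alpha^2+\psi_-^2},\qquad p_+=\frac{\alpha^2}{\alpha^2+\psi_+^2},\qquad G=\frac{\eta\sqrt{(1-p_-)(1-p_+)}}{|su|},
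$$

$$
\Xi=(p_-+7p_+)G+\eta\zeta_b,\qquad \zeta_b=(u+\tfrac34)_+^3e^{100u}.
$$

The function $G$ is smooth and positive. With absolute constants, it is comparable to

$$
\eta\,(\alpha^2+\psi_-^2)^{-1/2}(1+\alpha^2/\psi_+^2)^{-1/2}.
$$

It follows that

$$
\int_IG\le C_0,\qquad \int_I\Xi\lesssim\eta,\qquad \eta\lesssim r^{-\delta}G,\qquad \eta|\alpha|\lesssim r^{-\delta}\Xi,\qquad \alpha^2G\lesssim\min(\eta,\Xi). \tag{4.18}
$$

The first bound uses $\eta\log(\psi_+/\psi_-)\le C_0$. For the fourth, use $p_-G$ when $|\alpha|\le\psi_-$, and $p_+G$ otherwise.

We have $X\log|\alpha|=V/r$, and $X=|u|\underline L+(1+u)\partial_t$ on functions of $(t,r)$. Thus $K$ cancels in the identity

$$
rX\log\frac{|\alpha|}{\psi_\pm}=h_\pm+O(r^{4/5}\alpha^2+\varepsilon r),\qquad h_\pm=1+u+|u|\psi_\pm^2 .
$$

Here $\frac12(\alpha^2+\psi_\pm^2)\le h_\pm\le2\alpha^2+\psi_\pm^2$. By (2.3), $b_\varphi-X\log|su|=(1+\kappa)s^2/(|u|r)$. Up to errors $O(r^{4/5}\alpha^2+\varepsilon r)$, we therefore have

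$$
\begin{aligned}
r(X+b_\varphi)G/G&=s^2/|u|+p_-h_--p_+h_+\ge\alpha^2,\\
rXp_+&=2p_+(1-p_+)h_+\ge(1-p_+)\alpha^2,\\
rXp_-&=-2p_-(1-p_-)h_-\ge-6\alpha^2 .
\end{aligned}
$$

On the support of $\zeta_b$ in $I$, we have $V\ge1/5-Cr^{4/5}$ and $\zeta_b'\ge100\zeta_b$. This gives

$$
\mathcal L\zeta_b\ge\zeta_b/r-Cr^{-1/5}\mathbf 1_{u\ge-3/4}.
$$

Put $\mathcal N=\varepsilon\nu^{-3}r^{-1/5}(1+\Theta)G$. By (4.9) and (4.18), both $\mathcal R$ and $\varepsilon\psi_*^{-2}G$ are $O(\mathcal N)$. We conclude that

$$
\begin{aligned}
\mathcal LG&\ge-C\big(r^{-1/5}\alpha^2+\varepsilon\psi_*^{-2}\big)G,\\
\mathcal L\Xi&\ge(\alpha^2G+\eta\zeta_b)/r-Cr^{-3/5}\Xi-C\mathcal N .
\end{aligned}\tag{4.19}
$$

Let $\mathcal W=\exp(-C_4r^{2/5})$, so that $X\mathcal W\ge\frac15C_4r^{-3/5}\mathcal W$ on $I$. For large $C_4$, we get $\mathcal L(\mathcal WG)\gtrsim r^{-3/5}G$, and

$$
S_1=\mathcal W(G+\eta\zeta_b)\quad\text{satisfies}\quad\mathcal LS_1\ge0 .
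$$

Take $C_5\ge1+\sup\mathcal Q$ and $\mathcal E=\varepsilon^{1/3}\mathcal WG(C_5-\mathcal Q)$. By (4.9) and Young's inequality,

$$
\mathcal L\mathcal E\gtrsim\varepsilon^{1/3}(r^{-3/5}+\varepsilon\Theta^2)G .
$$

On the other hand, $\mathcal N\lesssim\varepsilon^{1/2}\nu^{-3}(r^{-3/5}+\varepsilon\Theta^2)G$, and $\varepsilon^{1/2}\nu^{-3}=o(\varepsilon^{1/3})$. Hence $S_2=\mathcal W\Xi+\mathcal E$ satisfies

$$
\mathcal LS_2\gtrsim(\alpha^2G+\eta\zeta_b)/r+r^{-3/5}\Xi+\mathcal N,\qquad \int_IS_2=o(1).
$$

Finally, (2.3) and (H1) give $rb_\varphi\ge-\delta-Cr^{4/5}$ on $I$, while $rX\log r^{-1/5}\ge1/10$. So $S_3=r^{-1/5}(S_2+\eta\mathcal W)$ satisfies

$$
\mathcal LS_3\gtrsim r^{-6/5}(S_2+\eta)+r^{-1/5}\mathcal N .
$$

**Step 3: comparison.** At $t=0$, by (3.1) and (3.2),

$$
f\lesssim G,\qquad |Y|\lesssim\Xi,\qquad |Z|\le C_0G+C\Xi .
$$

On $u=-1/2$, the quantities $f$, $Y$ and $r^{1/5}Z$ are $O(\eta)$.

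It follows first that $f\lesssim S_1$. This proves the second assertion, since $\zeta_b=0$ and $G\lesssim\eta\psi_+$ for $-7/8\le u\le-3/4$.

Next, on $I$, equation (4.12) becomes

$$
\mathcal LY=\frac{s^2}r\Big(K+\frac{2(1+\kappa)}u\Big)Y+\frac{2(1+\kappa)s^2}{ur}f-s^2f_t+O(\mathcal R).
$$

The coefficient in parentheses is at most $Ar^{4/5}$, and its negative part is a damping term. By (4.16) and (4.18), the contribution of its positive part and the term $s^2f_t$ are $O(r^{-1/5}\eta|\alpha|)=O(r^{-3/5}\Xi)$. The term in $f$ is $O((\alpha^2G+\eta\zeta_b)/r)$. Thus $|Y|\lesssim S_2$.

Now (4.13) and (4.16) give $|\mathcal LZ|\lesssim r^{-6/5}(S_2+\eta)+r^{-1/5}\mathcal N$. By (4.18) and (4.19), the negative part of $\mathcal LG$ obeys the same bound. Therefore

$$
|Z|\le C_0G+CS_3 .
$$

Since $|f_t|\le|Z|+Cr^{-1/5}|Y|$, integration over $I$ proves the first assertion. ∎

### 4.4 The outgoing beam

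In the region $|\varphi|\lesssim\sqrt{\varepsilon r}$, the bound (4.15) has no small factor. To gain one, we use the coupling between $K$ and $f$.

**Proposition 4.6.** *For every fixed $D'$,*

$$
|f_t|\le o(1)\,r^{-1/5}(\varepsilon r)^{-9/10}\qquad\text{for }|\varphi|\le D'\sqrt{\varepsilon r}.
$$

*Proof.* Consider any sequence of solutions satisfying (H1)–(H4) with $\varepsilon=\varepsilon^{(j)}\to0$, and any points $(t_j,r_j,\varphi_j)$ in this region, with $r_j\le7$. It suffices to prove the claim along a subsequence. Put $l=\sqrt{\varepsilon r_j}$ and

$$
t=t_j+r_j(\xi-1),\qquad r=r_j(\xi-l^2z),\qquad \varphi=ly,\qquad 0<\xi\le1 .
$$

Define

$$
F_j=lf,\qquad H_j=l^{9/5}r_j^{1/5}f_t,\qquad \mathsf k_j=l^{4/5}r_j^{1/5}K_t .
$$

For negative times, $K$ is extended by its initial value. We may assume that $y_j=\varphi_j/l$ converges. We must show that $H_j\to0$ at the point $(\xi,z,y)=(1,0,y_j)$.

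**Step 1: the limit system.** We have $\partial_\xi=r_jL$ and $r_j\partial_t=\partial_\xi+l^{-2}\partial_z$. By (4.6), along a subsequence, $K$ converges locally uniformly to a function $\bar K(\xi)$. It is bounded by $3$, and $\bar K\ge-1/2$ for small $\xi$.

By the proof of Lemma 4.3, the $F_j$ are locally equicontinuous in $(\xi,y)$. By (H3), a time shift of size $O(r_jl^2)$ at fixed $r$ changes $F_j$ by $O(l^{6/5})$. Thus $F_j$ converges locally uniformly to a function $F(\xi,y)$ independent of $z$.

Let $H$ and $\mathsf k$ be local weak-$*$ limits of $H_j$ and $\mathsf k_j$. Since $\eta\to0$, (4.15) gives

$$
|\partial_y(yF)|+\xi^{3/5}|H|\lesssim\gamma_\xi(y):=\frac{\xi^3}{(|y|+\sqrt\xi)^7}.
$$

Passing to the limit in the equation for $f_t$, we find

$$
\begin{aligned}
&\partial_\xi H+\frac{y^2}2\partial_zH-\frac{1+\bar K}\xi\partial_y(yH)-\partial_y^2H=\frac{\mathsf k}\xi\,\partial_y(yF),\\
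&\mathsf k=-\int H\,dy .
\end{aligned}\tag{4.20}
$$

For the second equation, use $K_t=-\int f_t+O(r^{-1/5})$. By (H3), the contribution of $I$ disappears and the tails in $y$ are uniformly integrable.

Finally, (4.4) with $\ell=\varepsilon r_j^2$ and Lemma 4.2 give, in the limit,

$$
\mathsf k=\mathsf k^\flat+\partial_z\mathsf k^\sharp,\qquad |\mathsf k^\flat|+|\mathsf k^\sharp|\lesssim\xi^{1/5}.
$$

**Step 2: the limit is zero.** Convolve $H$ and $\mathsf k$ in $z$ with a Schwartz function whose Fourier transform has compact support. Call the results $\tilde H$ and $\tilde{\mathsf k}$. They still solve (4.20), and

$$
a(\xi):=\sup_z|\tilde{\mathsf k}(\xi,z)|\lesssim\xi^{1/5}.
$$

By Bernstein's inequality, $\partial_z$ acts boundedly on such functions in the supremum norm.

Let $\mathcal Y$ solve $d\mathcal Y=-(1+\bar K)\mathcal Y\,d\xi/\xi+\sqrt2\,dW$, and let $\mathcal Z$ be the integral of $\mathcal Y^2/2$ from its starting time to $\xi$. Let $g(y)$ be either $y^2$ or a test function. Duhamel's formula, justified by the decay of $\gamma_\xi$, reads

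$$
\begin{aligned}
\int g\tilde H(\xi,z,y)\,dy={}&\int\mathbb E_{\xi_0,y}\big[g(\mathcal Y_\xi)\tilde H(\xi_0,z-\mathcal Z,y)\big]dy\\
&+\int_{\xi_0}^\xi\!\int\mathbb E_{\xi',y}\big[g(\mathcal Y_\xi)\tilde{\mathsf k}(\xi',z-\mathcal Z)\big]\partial_y(yF)(\xi',y)\,dy\,\frac{d\xi'}{\xi'} .
\end{aligned}\tag{4.21}
$$

We claim that the first term vanishes as $\xi_0\to0$. Two trajectories driven by the same noise and started at $y$ and $0$ differ at time $\xi'$ by $O(|y|(\xi_0/\xi')^{1/2})$. Replacing the starting point $y$ by $0$ therefore costs at most

$$
C\xi_0^{1/2-3/5}\int|y|(1+|y|^3)\gamma_{\xi_0}(y)\,dy\lesssim\xi_0^{2/5}.
$$

After this replacement, the integral in $y$ produces $-\tilde{\mathsf k}(\xi_0,\cdot)$, which tends to zero uniformly. This proves the claim.

Taking $g=y^2$ in (4.21), we obtain

$$
\sup_z\Big|\int y^2\tilde H\,dy\Big|\lesssim\mathcal I(\xi):=\int_0^\xi a(\xi')\frac{d\xi'}{\xi'}<\infty .
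$$

Integration of (4.20) in $y$ gives $\partial_\xi\tilde{\mathsf k}=\frac12\partial_z\int y^2\tilde H\,dy$. Hence $a(\xi)\lesssim\xi\,\mathcal I(\xi)$, that is, $\mathcal I'\lesssim\mathcal I$. Since $\mathcal I(0)=0$, we get $\tilde{\mathsf k}=0$. Then (4.21) gives $\tilde H=0$. The convolution kernel was arbitrary, so $H=0$.

**Step 3: pointwise convergence.** Near $(1,0,y_j)$, the functions $H_j$ are uniformly bounded and satisfy

$$
\partial_\xi H_j+a_j(y)\partial_zH_j-\partial_y^2H_j=O(1)\,\partial_yH_j+O(1),\qquad a_j(y)=\frac{1-\cos ly}{l^2}.
$$

Apply Itô's formula backward in $\xi$, and remove the bounded drift by Girsanov's theorem. With a fixed cutoff $\zeta$ equal to $1$ near the limit point, this gives for small $\sigma$

$$
H_j(1,0,y_j)=\mathbb E\Big[(\zeta H_j)\Big(1-\sigma,\,-\!\int_0^\sigma a_j(y_j+\sqrt2W_{\sigma'})\,d\sigma',\,y_j+\sqrt2W_\sigma\Big)\Big]+O(\sqrt\sigma).
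$$

Average this identity over $\sigma\in[\sigma_0,2\sigma_0]$. On $[0,\sigma]$, write $W=N\sin(\pi\,\cdot/\sigma)+W'$, where $N$ is a nondegenerate Gaussian variable independent of $W'$. Note that $W'_\sigma=W_\sigma$.

Given $(\sigma,W')$, the second argument of $H_j$ is a function of $N$ that converges in $C^1_{\rm loc}$ to a polynomial of degree exactly two. By a one-dimensional change of variables, its conditional law converges in total variation to an absolutely continuous law. The same then holds for the joint law of $\sigma$, this argument, and $W_\sigma$.

Since $H_j$ tends to zero weakly-$*$, also after translation by $y_j$, the averaged expectation tends to zero. Thus $\limsup_j|H_j(1,0,y_j)|\lesssim\sqrt{\sigma_0}$. Let $\sigma_0\to0$. ∎

## 5 Proof of the main results

### 5.1 The a priori bounds

*Proof of Proposition 3.4.* For large $A$, the bounds hold at $t=0$ with room to spare. On compact subintervals of $[0,T^*)$, the functions $f,f_t,rP_r,K,K_t,\kappa,\kappa_t$ are $O(r)$. So bounds that hold with room to spare on $[0,T]$ persist slightly beyond $T$. It is therefore enough to assume (H1)–(H4) on $[0,T]$ and improve them, with constants $C_0$ in place of $A$.

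**The bound (H3).** Use Proposition 4.6 for $|\varphi|\le D'\sqrt{\varepsilon r}$ and (4.15) elsewhere, and then let $D'\to\infty$. This gives

$$
|f_t|\le o(1)r^{-1/5}\varpi^{-9/5}\quad\text{outside }I .
$$

Together with Proposition 4.5, this improves (H3), and (4.1) holds with $M=C_0$. With Lemma 4.2 it also gives

$$
|K_t|+|\kappa_t|\le o(1)r^{-1/5}(\varepsilon r)^{-2/5}. \tag{5.1}
$$

**The bound (H4).** By (4.15) and (4.16), for $\ell\ge\varepsilon r^2$,

$$
\int_{\Sigma_\ell}(1+u)f\lesssim\eta+(\varepsilon r^2/\ell)^3 .
$$

In (4.2), pair the first term with (H4) and the second with (5.1). The left side of (4.2) is then at most $o(1)r^{4/5}(\ell/r)^{3/5}$. Hence Lemmas 4.1 and 4.2 apply with $M=C_0$. They give (H4) with constant $C_0$, and also $|J|\le C_0r^{4/5}$.

**The bound (H2).** Split $P_r=\int(1-u)f_r$ with $\zeta_0$. In the part containing $\zeta_0$, use $f_r=Lf-f_t$ and (4.8). In the other part, use

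$$
uf_r=-f_t-\partial_\varphi(bf)+\varepsilon f_{\varphi\varphi}
$$

and integrate by parts. The weight is a smooth function of $u$, so the drift term is $O(r^{-1}\int s^2f)=O(\eta/r)$. The diffusion term is $O(\varepsilon)$. By (4.5), the terms in $f_t$ are at most $C_0r^{-1/5}$. Thus

$$
r|P_r|\le C_0r^{4/5}+o(1). \tag{5.2}
$$

**The bound (H1).** The bound on $\kappa$ follows from Lemma 4.2. Define the incoming and outgoing fluxes

$$
N_I=\int|u|\zeta_If,\qquad N_O=\int u\zeta_+f .
$$

Since $\int s^2f=o(1)$,

$$
n=N_I+N_O+o(1),\qquad J=N_O-N_I+o(1),\qquad P=2N_I+o(1).
$$

By (5.2), $P(t,r')$ differs from $P(t,r)$ by at most $C_0r^{4/5}+o(1)\log(r/r')$ for $r'<r$. Inserting $n=P+J$ in (2.4), we obtain

$$
|K-2N_I|\le C_0r^{4/5}+o(1). \tag{5.3}
$$

By (2.5) and (4.16),

$$
\underline LN_I=\frac1r\int\zeta_I'(u)s^2Vf+O(\eta r^{-1/5}). \tag{5.4}
$$

On the support of $\zeta_I'$, we have $\zeta_I'\le0$, $V\ge-Cr^{4/5}$ and $f\lesssim\eta$. Integration along incoming rays gives $N_I\le k(3)+o(1)$. Thus

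$$
-C_0r^{4/5}-o(1)\le K\le1+\tfrac\delta2+C_0r^{4/5}+o(1).
$$

It remains to bound $n$ and $|K|$. Fix $r_0$ with $C_0r_0^{4/5}\le1/20$. For $r\le r_0$, the bound on $J$ gives $N_O\le k(3)+1/20+o(1)$. By (2.5), (4.15) and the improved (H3), $|LN_O|\le o(1)/r$. Also $N_O=0$ at $t=0$. So the same bound on $N_O$ holds for $r\ge r_0$. Hence $n\le1.1$, and (2.4) gives $|K|\le2.3$.

All the bounds are improved once $A$ is a large multiple of $C_0$ and $\varepsilon$ is small. ∎

### 5.2 Blow-up

*Proof of Theorem 3.2, part 1.* In the original variables, the data (3.1) have the stated support and mass. Suppose that $T^*>3$ in the normalized variables. Then all the estimates above hold on $[0,3]$.

Follow the incoming ray $t+r=3$, starting from $r=3$, where $N_I=k(3)+o(1)$. By (5.4) and Proposition 4.5,

$$
\underline LN_I\ge-C\eta\Big(\frac{\psi_+}r+r^{-1/5}\Big). \tag{5.5}
$$

Fix $r_1$ so that the term $C_0r^{4/5}$ in (5.3) is at most $\delta/16$ for $r\le r_1$. Since $\psi_+\le2$, the flux lost between $r=3$ and $r=r_1$ is $o(1)$.

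Suppose that $N_I\ge k(3)-\delta/16$ on the ray down to some radius $r<r_1$. By (5.3), $K\ge1+\delta/4$ between $r$ and $r_1$. Then (4.17) gives

$$
\psi_+\le2(r'/r_1)^{\delta/4}\qquad\text{at each radius }r'\in[r,r_1].
$$

The right side of (5.5) is now integrable uniformly in $r$. The total loss is $O(\eta)$, so in fact $N_I\ge k(3)-o(1)$ down to $r$. By continuity, this holds on the whole ray. Therefore

$$
r\,m(3-r,r)\ge N_I(3-r,r)\ge\tfrac12\qquad\text{for all }0<r\le3 .
$$

This contradicts the boundedness of $m$ on $[0,3]$. Hence $T^*\le3$. ∎

### 5.3 Nature of the singularity

*Proof of Theorem 3.2, parts 2 and 3.* Proposition 3.4 now holds on all of $[0,T^*)$. The bound $n\le2$ is the stated bound on $m$. The estimates (4.15) and (4.16) bound $\rho$ away from the origin. This proves part 3.

For part 2 it suffices to treat finite $p>2$. Suppose that $m$ is bounded in $L^p$ on $[0,T^*)$. In the rest of this proof, constants may depend on this bound and on $\varepsilon$.

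Hölder's inequality gives $r^{-1}\int_0^rn\,dr'\lesssim r^{1-2/p}$. Since $0\le P\le2n\le4$ and $r|P_r|\le A$, we have

$$
P(t,r)^2\lesssim\frac1r\int_0^rP\,dr'.
$$

With the bound on $J$, this gives $n\lesssim r^\sigma$, where $\sigma=\frac12-\frac1p$. By (2.4), $|K|\lesssim r^\sigma$. Hence $|B|+|\partial_\theta B|\lesssim r^{\sigma-1}$ for $r\le8$.

Fix $T<T^*$ and put $w_d=(r^2+d^2)^{(\sigma-1)/2}$. If $d$ is small enough, depending on $T$, then $|\partial_\theta B|\lesssim w_d$ on $[0,T]$, with a constant independent of $T$. The function $\Lambda=(x\cdot v)w_d$ satisfies

$$
v\cdot\nabla\Lambda\ge\sigma w_d,\qquad |B\,\partial_\theta\Lambda|\lesssim r^\sigma w_d,\qquad |\Lambda|+|\partial_\theta\Lambda|+|\partial_\theta^2\Lambda|\lesssim r^\sigma .
$$

Therefore $\exp(C_6\Lambda+C_7t)$ is a supersolution of the equation for $\rho$ on $r\le8$, if $C_6$ and then $C_7$ are large. These constants are independent of $T$ and $d$. It follows that $\rho$ is bounded on $[0,T^*)$.

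The function $q$ is bounded on the whole plane (see the Appendix). By (2.4), $c_r/r$ is bounded, and so is $c_{rr}=q-m-c_r/r$. The heat equation bounds $\nabla c$. This contradicts Proposition 3.1. ∎

### 5.4 Arbitrary mass

*Proof of Corollary 3.3.* Work first in the original variables. Take $R$ so small that $3R/\lambda<T$ and that the data of Theorem 3.2 have mass less than $\mathcal M$. Add to $\rho_0$ a smooth nonnegative radial function, supported in $1\le|x|\le2$, that carries the missing mass.

Suppose that $T^*>3R/\lambda$. Up to time $3R/\lambda$, the two populations have disjoint supports. Let $c^{\rm out}$ be the field produced by the outer one, with zero initial value. By the heat kernel formula, all its derivatives are bounded on $|x|\le1/2$, uniformly in $R$.

In the normalized variables and for $r\le11$, this field adds $O(\varepsilon)$ to $q$, and $O(\varepsilon^2)$ to $q_t$ and $q_r$. So Lemma 4.2 remains true. The proofs of Proposition 3.4 and of part 1 of Theorem 3.2 then apply unchanged to the inner population, and give a contradiction. ∎

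## Perspectives

Spatial diffusion is thus necessary for global regularity in (1.1), and not only for the existing proof of it. Several questions remain.

Our argument bounds the blow-up time but does not give the blow-up rate. It uses radial symmetry, and therefore does not cover the torus or nonradial perturbations. It also needs $\tau>0$, and says nothing about the pure gradient model.

Finally, no mass concentrates before the singularity, while the heuristics of Section 2.3 suggest that a positive flux reaches the origin afterwards. It would be interesting to know whether the limit $\sigma_x\to0$ of the global solutions of [3] develops a Dirac mass after $T^*$.

## Appendix

### Local theory

*Proof of Proposition 3.1.* Consider the linear equation $g_t+\lambda v\cdot\nabla g-\sigma_\theta g_{\theta\theta}=\partial_\theta h$. The commutator of $\partial_\theta$ with $v\cdot\nabla$ has order one. The energy method therefore gives, on bounded time intervals,

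$$
\sup_{[0,T]}\|g\|_{H^j}^2\le C\Big(\|g(0)\|_{H^j}^2+\int_0^T\|h\|_{H^j}^2\,dt\Big).
$$

Maximal $L^2$ regularity for the heat equation gives

$$
\int_0^T\|B\|_{H^j}^2\,dt\le C\Big(T\|c_0\|_{H^{j+2}}^2+\int_0^T\|\rho\|_{H^j}^2\,dt\Big).
$$

The space $H^2(\mathbb R^2\times\mathbb T)$ is an algebra. With $h=-\chi B\rho$, these two estimates yield a contraction on a ball of $C([0,T];H^2)$ for small $T$. This proves existence and uniqueness.

The product estimate

$$
\|B\rho\|_{H^j}\le C\big(\|B\|_\infty\|\rho\|_{H^j}+\|\rho\|_\infty\|B\|_{H^j}\big)
$$

and Grönwall's lemma propagate every $H^j$ norm as long as $B\in L^2_tL^\infty$ and $\rho\in L^\infty$. Applied to the iterates, this gives smoothness. If $\nabla c$ and $\nabla^2c$ are bounded, then so are $B$ and $\partial_\theta B$, and the maximum principle bounds $\rho$. All Sobolev norms then stay bounded, and the solution extends.

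Positivity follows from the maximum principle, and radial symmetry from uniqueness. Conservation of mass and finite speed of propagation follow from $\partial_tm+\lambda\operatorname{div}\int v\rho\,d\theta=0$ and $|v|=1$. ∎

### Estimates on the chemical field

*Proof of Lemma 4.2.* Let $\mathbf j=\int v\rho\,d\theta=Jx/r^2$, so that $m_t=-\operatorname{div}\mathbf j$. The function $q=\varepsilon_1c_t+\varepsilon_2c$ solves

$$
\varepsilon_1q_t=(\Delta-\varepsilon_2)q-\varepsilon_1\operatorname{div}\mathbf j+\varepsilon_2m,\qquad q(0)=\varepsilon^2c_0 . \tag{A.1}
$$

Both $m$ and $\mathbf j$ are supported in $r\le7$, with $m\le2/r$ and $|\mathbf j|\lesssim r^{-1/5}$. Hence

$$
\|e^{\sigma\Delta}m\|_\infty\lesssim\min(\sigma^{-1/2},\sigma^{-1}),\qquad \|e^{\sigma\Delta}\operatorname{div}\mathbf j\|_\infty\lesssim\min(\sigma^{-3/5},\sigma^{-3/2}).
$$

Duhamel's formula with $S(t)=e^{t(\Delta-\varepsilon_2)/\varepsilon_1}$ gives $\|q\|_{L^\infty(\mathbb R^2)}\lesssim\varepsilon$.

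Now differentiate that formula in time. The initial value contributes $O(\varepsilon\log(1/\varepsilon))$. The source $\varepsilon_2m$ contributes

$$
\frac{\varepsilon_2}{\varepsilon_1}\Big(S(t)m_0+\int_0^tS(t-t')m_t(t')\,dt'\Big)=O(\varepsilon).
$$

The source $\mathbf j$ contributes

$$
-S(t)\operatorname{div}\mathbf j(0)+\int_0^\infty S'(h)\operatorname{div}\Delta_h\mathbf j(t)\,dh .
$$

The first term is bounded by $C_0$. By (4.3), $|\Delta_h\mathbf j|\lesssim h^{3/5}r^{-4/5}$ for all $h>0$, where for $h>\min(1,4r)$ we use the bound on $|J|$. Gaussian bounds on the kernel of $S'(h)\operatorname{div}$, and the substitution $h=\varepsilon_1\sigma$, bound the integral by

$$
C\varepsilon^{3/5}\int_0^\infty\sigma^{-9/10}(r^2+\sigma)^{-2/5}\,d\sigma\lesssim\varepsilon^{3/5}r^{-3/5}.
$$

Thus $|q_t|\le C_0+o(1)r^{-3/5}$. Integrating (A.1) over a disc, we also obtain

$$
rq_r=\varepsilon_1J+\int_0^r(\varepsilon_1q_t+\varepsilon_2q-\varepsilon_2m)\,r'\,dr'=O(\varepsilon)\qquad(r\le11).
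$$

Finally, (2.4) gives

$$
E_t=-\frac Jr-\frac1r\int_0^rr'q_t\,dr',\qquad rE_r=n-rq-E,\qquad |E|\lesssim1 .
$$

The claims follow from $K_1=2E+rq$, $\kappa=-\varepsilon_3rE$ and $|J|\le C_0Mr^{4/5}$. ∎

## References

[1] E. F. Keller and L. A. Segel. Model for chemotaxis. *J. Theoret. Biol.* 30 (1971), 225–234.

[2] N. Bournaveas and V. Calvez. Critical mass phenomenon for a chemotaxis kinetic model with spherically symmetric initial data. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009). arXiv:0901.0503.

[3] C. Bertucci, M. Rakotomalala and M. Tomašević. Curvature in chemotaxis: A model for ant trail pattern formation. *Math. Models Methods Appl. Sci.*, doi:10.1142/S0218202525500496. arXiv:2408.13363.

[4] M. Rakotomalala and O. de Wit. Existence and dimensional lower bound for the global attractor of a PDE model for ant trail formation. arXiv:2504.01765.

[5] M. Rakotomalala and O. de Wit. Existence of spot and lane stationary solutions for an ant active matter PDE model. arXiv:2601.16820.

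[6] M. Bruna, M. Burger and O. de Wit. Lane formation and aggregation spots in a model of ants. arXiv:2401.15046.

[7] M. Bruna, M. Schmidtchen and O. de Wit. Convergence of a finite volume scheme for a model for ants. *ESAIM Math. Model. Numer. Anal.* 59 (2025), 3301–3340.

[8] M. Coti Zelati, H. Dietert and D. Gérard-Varet. Nonlinear stability for active suspensions. Preprint, 2024.

[9] É. Bouin and A. Frouvelle. Quantitative stability of constant equilibria in a non-linear alignment model of self-propelled particles. arXiv:2604.05927.

[10] R. T. Glassey and W. A. Strauss. Singularity formation in a collisionless plasma could occur only at high velocities. *Arch. Rational Mech. Anal.* 92 (1986), 59–90.

[11] C. S. Morawetz. Time decay for the nonlinear Klein–Gordon equation. *Proc. Roy. Soc. London A* 306 (1968), 291–296.

[12] L. Simon. Schauder estimates by scaling. *Calc. Var. Partial Differential Equations* 5 (1997), 391–407.

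[13] G. M. Lieberman. *Second Order Parabolic Differential Equations.* World Scientific, 1996.
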